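\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\nub}{nub}
\DeclareMathOperator{\prb}{par}
\DeclareMathOperator{\QI}{QI}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Rigidity of the decomposition of primitive groups]{Rigidity of the wreath and box product decomposition of subdegree-finite primitive groups}
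\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~M.~Smith proved that an infinite, closed, subdegree-finite primitive permutation group is either one-ended and almost topologically simple, or a large subgroup of a wreath product or a box product. We strengthen this classification by showing that one product structure serves for all subdegree-finite overgroups at once. If $G$ is nondiscrete and has an element with an infinite cycle, then every closed subdegree-finite overgroup of $G$ has the same type as $G$, and the same fibres or lobes. In particular the decomposition of $G$ is determined by any one of its orbital graphs. For nondiscrete groups we also replace the subdegree inequalities of the classification by equalities.

The main step is a linearity theorem for groups acting on the closure of a contraction group. It also shows that if a compactly generated, topologically simple, totally disconnected locally compact group has a nontrivial contraction group, then it contains no closed cocompact direct product of two or more infinite topologically simple groups.
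\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classification of subdegree-finite primitive groups}
A permutation group $G\le\sym(\Omega)$ is \emph{subdegree-finite} if its point stabilisers have only finite orbits. When such a group is closed in the topology of pointwise convergence, it is totally disconnected and locally compact (\emph{tdlc}), with compact open point stabilisers. Write $\cP$ for the class of closed, nonregular, subdegree-finite primitive groups, and $\sd(G)$ for the least nontrivial subdegree of $G\in\cP$. The orbital graphs of $G$ are connected and locally finite, and their common number of ends is the number of ends of $G$.

Two products preserve $\cP$: the wreath product $H\Wr F$ in product action, and the box product $H\boxtimes F$ of \cite{SmithProduct}. Here $F$ is a finite transitive group of degree $\deg F\ge2$. In either product each point lies in $\deg F$ distinguished copies of the domain of $H$. They are the \emph{fibres} of a cartesian power in the first case and the \emph{lobes} of a tree-like structure in the second, and \emph{fibrelobe} means either. A subgroup is \emph{fibrelobe-full} if it is transitive on points and on fibrelobes, induces a dense subgroup of $H$ on each fibrelobe, and induces $F$ on the fibrelobes through each point.

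The main theorem of Smith \cite[Theorem 5]{Smith} assigns to each infinite $G\in\cP$ exactly one of three types.
\begin{itemize}
\item[(OAS)] $G$ has one end, and its monolith (its smallest nontrivial closed normal subgroup) is topologically simple.
\item[(PA)] $G$ has one end and is fibrelobe-full in $H\Wr F$, where $H\in\cP$ has type OAS or BP and $\sd(H)\le\sd(G)$.
\item[(BP)] $G$ is nondiscrete, has infinitely many ends, and is fibrelobe-full in $H\boxtimes F$, where $H\in\cP$ has at most one end and $\sd(H)<\sd(G)$.
\end{itemize}

\subsection{Envelopes}
The fibres in type PA are obtained from normal subgroups of $G$, and a larger group need not normalise these. So the classification does not tell us whether the automorphism group of an orbital graph of $G$ respects the fibres, or is perhaps simple. Nor does it tell us whether a group of type OAS, which is meant to be a basic piece, can lie in a wreath product belonging to $\cP$.

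Call $G^*$ an \emph{envelope} of $G\in\cP$ if $G\le G^*\le\sym(\Omega)$ and $G^*$ is closed and subdegree-finite. Envelopes belong to $\cP$. The closure of any subdegree-finite overgroup is an envelope, and so is the automorphism group of any orbital graph.

An element of a tdlc group is \emph{periodic} if it lies in a compact subgroup, and a group is \emph{periodic} if all its elements are. Thus $G\in\cP$ is nonperiodic precisely when some element of $G$ has an infinite cycle.

\subsection{Theorems for permutation groups}
Our main result strengthens each case of the classification.

\begin{theorem}\label{thm:main}
Let $G\in\cP$ be infinite, and let $G^*$ be any envelope of $G$.
\begin{itemize}
\item[(OAS)] If $G$ is nondiscrete of type OAS, then $G^*$ has type OAS. In particular $G$ lies in no subdegree-finite wreath product or box product.
\item[(PA)] Let $G\le H\Wr F$ have type PA. If $G$ is nonperiodic, then $G^*$ has type PA. If $G$ is also nondiscrete, then $G^*$ has the same fibres as $G$, and is fibrelobe-full in $H^*\Wr F^*$ for an envelope $H^*$ of $H$ and a group $F^*\ge F$ of the same degree as $F$.
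\item[(BP)] If $G\le H\boxtimes F$ has type BP, then $G^*$ has type BP and the same lobes as $G$, and is fibrelobe-full in $H^*\boxtimes F^*$ with $H^*$ and $F^*$ as above.
\end{itemize}
In types PA and BP we have $\sd(G)=\deg F\cdot\sd(H)$, except possibly when $G$ is discrete with a regular monolith.
\end{theorem}

\begin{corollary}\label{cor:graph}
Let $G\in\cP$ be nondiscrete and nonperiodic, and let $\Gamma$ be any orbital graph of $G$. Then $\aut\Gamma$ has the same type and the same fibrelobes as $G$. These are therefore determined by $\Gamma$ alone.
\end{corollary}

The edges of $\Gamma$ are not assumed to lie in fibrelobes.

Applying the classification repeatedly gives groups $G=G_0,G_1,\dots,G_t$, where $G_t$ is finite or of type OAS, and $G_{i-1}$ is fibrelobe-full in $G_i\boxdot_iF_i$ with $\boxdot_i\in\{\Wr,\boxtimes\}$. This iterated decomposition is inherited too.

\begin{theorem}\label{thm:iterated}
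In this notation $t\le\log_2\sd(G)$. Suppose that $\boxdot_t$ is a box product, or that $G_t$ is nondiscrete and nonperiodic. Then every envelope of $G$ is a primitive subgroup of
\[(\cdots((G_t^*\boxdot_tF_t^*)\boxdot_{t-1}F_{t-1}^*)\cdots)\boxdot_1F_1^*,\]
for some envelope $G_t^*$ of $G_t$ and some groups $F_i^*\ge F_i$ with $\deg F_i^*=\deg F_i$.
\end{theorem}

\begin{remark}\label{rem:limits}
We have not decided whether ``nonperiodic'' and ``nondiscrete'' can be deleted from Theorem~\ref{thm:main}, but Proposition~\ref{prop:fibres} shows what an exception would be. The first hypothesis is needed only if $G^*$ is both nondiscrete and periodic. We know of no such group in $\cP$, and one would answer \cite[Question 3]{CRW}. Without the second, the cartesian decomposition of $G^*$ might properly refine that of $G$. Each simple factor of the monolith of $G$ would then be a cocompact lattice in a product of nondiscrete simple groups, projecting injectively to every factor.
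\end{remark}

\subsection{Theorems for topological groups}
Let $\mathscr S$ be the class of nondiscrete, compactly generated, topologically simple tdlc groups. For an element $b$ of a tdlc group, put
\[\con(b)=\{x: b^nxb^{-n}\to1 \text{ as } n\to\infty\},\qquad \nub(b)=\overline{\con(b)}\cap\overline{\con(b^{-1})}.\]
The PA case of Theorem~\ref{thm:main} has a counterpart with no primitivity assumption.

\begin{theorem}\label{thm:tdlc}
Let $L\in\mathscr S$, and suppose that $\con(b)\ne1$ for some $b\in L$. Then no closed cocompact subgroup of $L$ is a direct product of two or more infinite topologically simple groups. In particular, no cocompact lattice of $L$ is a direct product of two or more infinite simple groups.
\end{theorem}

Both theorems depend on the following result. We call a tdlc group \emph{nonlinear} if all its continuous finite-dimensional representations over the fields $\Q_p$ and $\F_p((t))$ are trivial.

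\begin{theorem}\label{thm:linear}
Let $K$ be a nonlinear, compactly generated tdlc group with no proper open subgroup of finite index. Let $b$ be an element of a tdlc group $L$, and let $K\to C_L(b)$ be a continuous homomorphism. Then $K$ acts trivially, by conjugation, on the coset space $\overline{\con(b)}/\nub(b)$.
\end{theorem}

\subsection{Comparisons with earlier results}
For finite primitive groups, the behaviour of O'Nan--Scott types under inclusion was determined by Praeger \cite{Praeger}, and types do change there; see also \cite{PS}. For $\cP$, Smith notes in \cite[Section 5]{Smith} that having more than one end passes to primitive subgroups, and he proved the essential uniqueness of the tree-like structure in \cite{SmithOrbital}. Our BP case is a short supplement to these results, and its subdegree formula is implicit in \cite[Section 5]{Smith}. The substance of Theorem~\ref{thm:main} is the PA case.

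Unique factorisation of graphs \cite{Sabidussi} handles the orbital graphs that are cartesian products, but not the others. Splitting theorems for quasi-isometries \cite{KL,KKL} apply to all orbital graphs, but need strong information about the asymptotic cones of the factors, which is not available for a general group of type OAS. We use \cite{KL} when the factors are algebraic groups. In all other cases we assume nothing about their geometry.

When $\nub(b)=1$, Theorem~\ref{thm:linear} can be deduced from the Gl\"ockner--Willis structure theory of closed contraction groups \cite{GW}. In general the nub is not normal, so the coset space is not a group, and a different argument is required. Ours adapts the method of limit maps of least rank, familiar from linear groups \cite{AMS}, to a space that is not known in advance to be linear. We also use a theorem of Reid \cite{Reid}, stated as Lemma~\ref{lem:reid}.

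\section{Preliminaries}

All maps act on the left.

\subsection{Permutation groups}\label{sec:perm}
We take the following from \cite[Theorem 6, Corollary 8 and Section 4]{Smith}. Let $G\in\cP$ be infinite. We can write $\Omega=Y^m$ so that the monolith of $G$ is
\[B=K_1\times\dots\times K_m=K^m,\]
acting coordinatewise. Here $K$ is infinite and topologically simple, and is the monolith of a group in $\cP$ acting on $Y$. (In \cite{Smith} the product is only said to be dense in $B$, but it is closed because $K$ is closed in $\sym(Y)$.) We have $m>1$ exactly in type PA. In that case $m=\deg F$, the group $K$ is the monolith of $H$, and the fibres are the orbits of the $K_i$. The group $G$ permutes the $K_i$ transitively, and $B$ is discrete if and only if $G$ is.

The group $B$ is transitive, hence cocompact and compactly generated. Both $G$ and $B$ are unimodular, since $G$ is generated by compact subgroups and $B$ is topologically perfect. If $\gamma\in Y$ and $K_\gamma\ne1$, then primitivity gives $N_K(K_\gamma)=K_\gamma$. By unimodularity $K_\gamma$ is not properly contained in a conjugate of itself, so it fixes no point of $Y$ other than $\gamma$.

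In type BP, the incidence graph of points and lobes is a tree, the \emph{structure tree}, and points have valency $\deg F$ in it. We shall use the easy direction of the Stallings--Abels theorem \cite{Abels,KM}. It says that a compactly generated tdlc group with at most one end, acting without inversions on a tree with compact open edge stabilisers, fixes a vertex.

\subsection{Topological groups}
Let $b$ be an element of a tdlc group $L$. There is a compact open subgroup $V$ that is \emph{tidy} for $b$, and hence for all powers of $b$. The facts below come from \cite{Willis,BW,CRWTits}. They can be read off from \cite[Theorems 2.1 and 2.2, Lemma 3.1 and Corollary 3.2]{CRWTits} and \cite[Proposition 3]{Willis}.
\begin{itemize}
\item[(T1)] $V$ is generated by $V\cap\con(b)$, $V\cap\con(b^{-1})$ and $V_0=\bigcap_{n\in\Z}b^nVb^{-n}$. The group $V_0$ normalises $\con(b^{\pm1})$.
\item[(T2)] Let $C=\overline{\con(b)}$. The groups $C_n=b^n(C\cap V)b^{-n}$, for $n\in\Z$, form a descending chain with union $C$ and intersection $\nub(b)$.
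\item[(T3)] $\con(b)=\con(b^{-1})=1$ if and only if $b$ normalises arbitrarily small compact open subgroups.
\item[(T4)] The subgroup $\prb(b)$ of those $x$ for which $\{b^nxb^{-n}:n\ge0\}$ is relatively compact is closed.
\item[(T5)] For each $v\in V$ there is $u\in V$ such that $u^{-1}(bv)^nub^{-n}\in V$ for all $n\ge0$, and $\con(bv)=u\con(b)u^{-1}$.
\end{itemize}

\begin{lemma}\label{lem:recurrence}
Let $B$ be a closed cocompact subgroup of a tdlc group $L$, with both groups unimodular. If $B$ is periodic, so is $L$. If every element of $B$ has trivial contraction group in $L$, so does every element of $L$.
\end{lemma}
\begin{proof}
Let $V$ be tidy for $g\in L$. The space $L/B$ has a finite invariant measure, so $g^nVB$ meets $VB$ for some $n\ge1$. Hence $B$ contains a conjugate of $g^nv$ for some $v\in V$. Now apply (T5) to $g^n$, and note that $\con(g^n)=\con(g)$.
\end{proof}

The next result is due to Reid \cite{Reid}. We give a short proof of the form we need.

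\begin{lemma}\label{lem:reid}
Let $K$ be a subgroup of a tdlc group $L$, generated by a compact set, and let $R$ be the intersection of the open subgroups of $L$ normalised by $K$. Then $K$ normalises an open subgroup $E$ such that $R$ is an intersection of $K$-invariant open normal subgroups of finite index in $E$.
\end{lemma}
\begin{proof}
Let $S$ be a compact symmetric generating set of $K$. Choose compact open subgroups $U'\unlhd U$ of $L$ with $sU's^{-1}\le U$ for all $s\in S$. By compactness, some $K$-invariant open subgroup $O$ satisfies $O\cap U\le(R\cap U)U'$. Put $V=O\cap U=(R\cap U)(O\cap U')$. Then $sVs^{-1}\subseteq RV$ for $s\in S$, so the set $RV$ is $K$-invariant.

The subgroup $E=\{g:RVg=RV\}$ is $K$-invariant and contains $V$. It therefore contains $R$, and so $E=RV$. Every $K$-invariant open subgroup of $E$ contains $R$, and thus has finite index. Its core in $E$ is again open and $K$-invariant, and $R$ is the intersection of these cores.
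\end{proof}

\section{The proof part I: Dilation spaces}

In this section we prove Theorem~\ref{thm:linear}. Throughout, $K$ is a compactly generated tdlc group with no proper open subgroup of finite index. Every continuous action of $K$ on a finite set is trivial. So is every continuous isometric action on an ultrametric space with compact balls: a compact generating set preserves all large balls about a given point, and each of these is a finite union of balls of any prescribed radius.

\begin{definition}
A \emph{dilation space} is an ultrametric space $(X,d)$ with compact closed balls and distances in $\{0\}\cup2^{\Z}$, together with a base point $0$, a bijection $\beta$ and a group $P$, subject to the conditions below. We write $|x|=d(0,x)$ and $W=\{x:|x|\le1\}$.
\begin{itemize}
\item[(D1)] $\beta$ fixes $0$ and halves all distances.
\item[(D2)] $P$ is a closed transitive group of isometries of $X$, normalised by $\beta$.
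\item[(D3)] There is a subset $A\subseteq P$ with $A0=W$ for which
\[\eta(\rho)=\sup\{d(ax,x):a\in A,\ |x|\le\rho\}\]
satisfies $\eta(\rho)/\rho\to0$ as $\rho\to\infty$.
\end{itemize}
An \emph{action} of $K$ on a dilation space is a continuous action on $X$ that fixes $0$, commutes with $\beta$ and normalises $P$.
\end{definition}

The group $P$ is second countable and locally compact, and the map $g\mapsto g0$ is proper and open. By a \emph{block} we mean a set $Q\ni0$ such that $gQ=Q$ whenever $g\in P$ and $g0\in Q$. Balls about $0$ are blocks.

If $Q$ is a block with $\beta Q=Q$, let $\deg Q$ be the number of balls of radius $1/2$ in $W$ that meet $Q$. Translating by $P$ and scaling by $\beta$ shows that $Q\cap W$ meets exactly $(\deg Q)^j$ balls of radius $2^{-j}$, for each $j\ge0$. Also $\deg Q\ge2$ unless $Q=\{0\}$.

\begin{lemma}\label{lem:nakayama}
Let $Q$ be a block with $\beta Q=Q$, and let $Q'\subseteq Q$ be a compact block with $\beta Q'\subseteq Q'$. If $Q'$ meets $\deg Q$ of the balls of radius $1/2$ in $W$, then $Q\cap W\subseteq Q'$.
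\end{lemma}
\begin{proof}
Suppose that $x\in Q\cap W$ has $d(x,Q')=2^{-j}$; here $j\ge0$. Choose $g\in P$ so that $g0$ is a point of $Q'$ nearest to $x$. Then $\beta^{-j}g^{-1}x$ lies in $Q\cap W$, so it is within $1/2$ of some $y\in Q'$. The point $g\beta^jy\in Q'$ is within $2^{-j-1}$ of $x$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:dilation}
If $K$ acts nontrivially on a dilation space, then $K$ has a nontrivial continuous finite-dimensional representation over some $\Q_p$ or $\F_p((t))$.
\end{proposition}

\begin{proof}
Choose a dilation space $X$ on which $K$ acts nontrivially, with $\deg X$ as small as possible. We shall show that $X$ is a vector space.

\smallskip\noindent\emph{Step 1: irreducibility.}
Let $\delta\le d$ be a $P$-invariant pseudo-ultrametric on $X$ that takes values in $\{0\}\cup2^{\Z}$ and is halved by $\beta$. Suppose that $N=\{x:\delta(0,x)=0\}$ is $K$-invariant. We claim that $N=\{0\}$ or $N=X$.

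Suppose not. The set $N$ is a closed block with $\beta N=N$. It is a dilation space under the closure of the group induced by its stabiliser in $P$, and $K$ acts on it. There is $e\ge0$ such that
\[d(x,N)\le2^e\delta(0,x)\qquad(x\in X).\]
Indeed, using $\beta$ and the stabiliser of $N$ we need only consider the compact set where $|x|=d(x,N)=1$, and there $\delta(0,x)$ is continuous and positive. By $P$-invariance, $d(x,gN)\le2^e\delta(x,g0)$ for all $g\in P$.

Let $\bar X$ be the set of translates $gN$, with the metric induced by $\delta$. The last inequality shows that $X\to\bar X$ is open, and that each $\bar x\in\bar X$ has a representative of norm at most $2^e|\bar x|$. So $\bar X$ is a dilation space under the closure of the image of $P$, with (D3) witnessed by a subset of $\beta^{-e}A\beta^e$. The group $K$ acts on it.

The unit ball of $\bar X$ contains $(\deg\bar X)^j$ translates of $N$ at mutual distance greater than $2^{-j}$. Each of them meets $(\deg N)^{j+e}$ of the balls of radius $2^{-j}$ in $\beta^{-e}W$, and no such ball meets two of them. Letting $j\to\infty$ gives $\deg\bar X\cdot\deg N\le\deg X$. Both degrees on the left are thus smaller than $\deg X$, so $K$ acts trivially on $N$ and on $\bar X$.

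Hence $K$ preserves each $gN$. It acts there by isometries, since $kgx=(kgk^{-1})x$ for $x\in N$. So $K$ is trivial on each $gN$, and therefore on $X$. This contradiction proves the claim.

\smallskip\noindent\emph{Step 2: limit maps.}
Let $\Sigma$ be the closure of $\{k\beta^n:k\in K,\ n\in\Z\}$ in the space of continuous maps $X\to X$, under uniform convergence on compact sets. It is a semigroup whose elements fix $0$ and commute with $\beta$. We write $0$ also for the constant map. Put $\|\varphi\|=\max_{x\in W}|\varphi x|$. For $\varphi\in\Sigma$ and $g\in P$,
\begin{equation}\label{eq:lip}
d(\varphi gx,\varphi gy)=d(\varphi x,\varphi y)\le\|\varphi\|\,d(x,y).
\end{equation}
The equality holds for $k\beta^n$, which normalises $P$, and passes to limits. It reduces the inequality to the case $y=0$, which follows by scaling. By the Arzel\`a--Ascoli theorem, $\Sigma_1=\{\varphi\in\Sigma:\|\varphi\|=1\}$ is compact. For $\varphi\ne0$, let $\widehat\varphi$ be the unique map $\beta^n\varphi$ lying in $\Sigma_1$.

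Given $0\ne\psi\in\Sigma$, apply Step 1 to $\delta(x,y)=\sup_{k\in K}d(\widehat{\psi k}\,x,\widehat{\psi k}\,y)$. We obtain:
\begin{equation}\label{eq:irred}
\text{if $\psi\ne0$ and $x\ne0$, then $\psi kx\ne0$ for some $k\in K$.}
\end{equation}
We also have, for $\varphi\in\Sigma$ and $g\in P$:
\begin{equation}\label{eq:lift}
\text{if $g0=\varphi x$, then $g\varphi=\varphi h$ for some $h\in P$ with $h0=x$.}
\end{equation}
To see this, take maps $\varphi_n\to\varphi$ of the form $k\beta^j$, and $g_n\to g$ in $P$ with $g_n0=\varphi_nx$. The elements $\varphi_n^{-1}g_n\varphi_n$ of $P$ send $0$ to $x$, and any of their limit points serves as $h$. It follows that each $\varphi\beta^{-j}W$ is a compact block, and that $\varphi X$ is a block with $\beta\varphi X=\varphi X$.

Let $r$ be the least value of $\deg\varphi X$ for $\varphi\in\Sigma_1$, and let $\cM\subseteq\Sigma_1$ be the set on which it is attained. Let $r_j(\varphi)$ count the balls of radius $1/2$ in $W$ that meet $\varphi\beta^{-j}W$. This is a locally constant function of $\varphi$, and it increases to $\deg\varphi X$ as $j\to\infty$. So $\cM$ is compact, and there is $c$ such that $r_c=r$ on all of $\cM$.

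Let $\varphi\in\cM$. By Lemma~\ref{lem:nakayama} and scaling, every $y\in\varphi X$ has a preimage of norm at most $2^c|y|$. By \eqref{eq:lift}, any two points $y,y'\in\varphi X$ then have preimages at distance at most $2^cd(y,y')$. Hence
\begin{equation}\label{eq:upper}
d(\psi y,\psi y')\le2^c\|\psi\varphi\|\,d(y,y')\qquad(\psi\in\Sigma,\ y,y'\in\varphi X).
\end{equation}
Suppose that also $\psi\in\cM$ and $\psi\varphi\ne0$. As $\psi\varphi X\subseteq\psi X$, the minimality of $r$ gives $\widehat{\psi\varphi}\in\cM$, and Lemma~\ref{lem:nakayama} gives $\psi\varphi X=\psi X$. The bound on preimages, applied to $\widehat{\psi\varphi}$, now shows that for each $w\in X$ there is $y$ with
\begin{equation}\label{eq:lower}
y\in\varphi X,\qquad \psi y=\psi w,\qquad |y|\le2^c|w|/\|\psi\varphi\|.
\end{equation}

Finally, each $k\in K$ is bi-Lipschitz, so counting small balls shows that it preserves the degrees of blocks. Thus $K$ acts continuously on $\cM$ from both sides, by $\varphi\mapsto\widehat{k\varphi}$ and $\varphi\mapsto\widehat{\varphi k}$.

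\smallskip\noindent\emph{Step 3: there are $\psi_n,\varphi_n\in\cM$ with $0<\|\psi_n\varphi_n\|\to0$.}
Suppose instead that all nonzero products of two elements of $\cM$ have norm at least $\epsilon>0$. Since $\psi\varphi=(\psi k^{-1})(k\varphi)$, we get
\begin{equation}\label{eq:pair}
\epsilon\le\|\psi k^{-1}\|\,\|k\varphi\|\le\epsilon^{-1}\qquad(k\in K;\ \psi,\varphi\in\cM,\ \psi\varphi\ne0).
\end{equation}
For functions of $k\in K$, let $\asymp$ mean that their ratio lies between two positive constants. Call $\varphi,\varphi'\in\cM$ equivalent if $\|k\varphi\|\asymp\|k\varphi'\|$.

By \eqref{eq:irred}, for each $\varphi\in\cM$ there is $\psi\in\cM$ with $\psi\varphi\ne0$. The same $\psi$ works for all nearby $\varphi'$, so \eqref{eq:pair} shows that the equivalence classes are open. They are therefore finite in number. As $K$ permutes them, it fixes each one. In other words, $\|kk'\varphi\|\asymp\|k\varphi\|$ for each fixed $k'\in K$.

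Fix $\varphi\in\cM$. By \eqref{eq:irred} and compactness, there are finitely many $k_i\in K$ such that $\max_i\|\chi k_i\varphi\|$ is bounded away from zero for $\chi\in\Sigma_1$. Taking $\chi=\widehat k$ gives $\|k\varphi\|\asymp\|k\|$. The same argument for the right action gives $\|\psi k\|\asymp\|k\|$ for each $\psi\in\cM$. So \eqref{eq:pair} implies that $\|k\|\,\|k^{-1}\|\le2^f$ for some constant $f$.

The blocks $\widehat kW$ therefore lie between $\beta^fW$ and $W$. They are unions of balls of radius $2^{-f}$, so there are only finitely many of them. Hence the open subgroup $\{k:\widehat kW=W\}$ has finite index, and equals $K$. Now $k\mapsto\log_2\|k\|$ is a continuous homomorphism to $\Z$, and so is trivial. Thus $K$ acts by isometries, and hence trivially. This is a contradiction.

\smallskip\noindent\emph{Step 4: a normal subgroup of $P$.}
Take $\psi_n,\varphi_n$ as in Step 3, and put $\epsilon_n=\|\psi_n\varphi_n\|$. Choose $a_n\in A$ with $a_n0\in\varphi_nX$ and $|a_n0|=1$. Passing to a subsequence, we may assume that $\psi_n\to\psi\in\cM$ and $a_n\to a\in P$. Note that $a\ne1$.

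Fix $w\in X$, and choose $y_n$ as in \eqref{eq:lower} for $\psi_n$ and $\varphi_n$. We have $a_ny_n\in\varphi_nX$ because $\varphi_nX$ is a block, and $\psi_na_ny_n=\psi_na_nw$ by \eqref{eq:lip}. So \eqref{eq:upper} and (D3) give
\[d(\psi_na_nw,\psi_nw)=d(\psi_na_ny_n,\psi_ny_n)\le2^c\epsilon_n\,\eta(2^c|w|/\epsilon_n)\longrightarrow0.\]
Thus $\psi a=\psi$, and the closed subgroup $\{g\in P:\psi g=\psi\}$ is nontrivial. It is normalised by $\beta$, and it is normal in $P$ by \eqref{eq:lip}.

\smallskip\noindent\emph{Step 5: a regular abelian subgroup.}
Let $\mathcal N$ be the set of nontrivial closed normal subgroups of $P$ that are normalised by $\beta$. Each of them meets the compact set $\{g:|g0|=1\}$. By Zorn's lemma, the subgroup found in Step 4 contains a minimal member $M$ of $\mathcal N$.

If $K$ normalised $M$, we would have $\psi kg0=0$ for all $k\in K$ and $g\in M$, contrary to \eqref{eq:irred}. So the normaliser of $M$ in $K$ is a proper closed subgroup, and $M$ has infinitely many distinct $K$-conjugates $M_1,M_2,\dots$. By minimality, any two distinct $K$-conjugates of $M$ commute.

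Choose $g_n\in M_n$ with $|g_n0|=1$. A limit point of $(g_n)$ is nontrivial and centralises every $K$-conjugate of $M$. Hence the closed subgroup generated by these conjugates has nontrivial centre $Z$. This group lies in $\mathcal N$ and is normalised by $K$. Step 1, with $\delta(x,y)=d(x,Zy)$, shows that $Z$ is transitive. Being abelian, it is regular.

We may now replace $P$ by $Z$, since (D3) is clear for an abelian group, and identify $X$ with $Z$. Then $X$ is an abelian group, $W$ is a compact open subgroup, and $\beta$ and $K$ act by automorphisms. By Step 1, the only closed subgroups invariant under $\langle\beta\rangle$ and $K$ are $0$ and $X$.

\smallskip\noindent\emph{Step 6: the field.}
Let $p$ be a prime dividing $|W:\beta W|$. The subgroup $\{x:p^nx\to0\}$ is closed, nontrivial and invariant, so $W$ is pro-$p$.

If $X$ has an element of order $p$, then $pX=0$ in the same way. So $X$ is a vector space over $\F_p((t))$, with $t$ acting as $\beta$, and it is finite-dimensional because $W/\beta W$ is finite.

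Otherwise $X$ is torsion-free and $pX$ is dense. Lemma~\ref{lem:nakayama} gives $W\subseteq p\beta^{-j}W$ for large $j$. Hence $pX=X$ and $W/pW$ is finite, so $X\cong\Q_p^n$ for some $n$. In both cases the action of $K$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Use the notation of (T2), and put $X=C/\nub(b)$. Define the distance between the cosets of $x$ and $y$ to be $\inf\{2^{-n}:x^{-1}y\in C_n\}$. Let $\beta$ be induced by conjugation by $b$. Let $P$ be the group of left translations by $C$; it is closed because $C$ acts properly. Conditions (D1) and (D2) hold.

Choose a transversal $S\subseteq\con(b)$ for the finite set $C_0/C_1$, and let $A\le C_0$ be the closed subgroup generated by the sets $b^nSb^{-n}$ for $n\ge0$. Its orbit through $0$ is compact and dense in $W$, so $A0=W$. Every open subgroup of $C$ contains $b^nAb^{-n}$ for all large $n$. Applying this to the core of $C_j$ in $C_0$ gives $\eta(2^n)\le2^{n-j}$ for all large $n$. As $j$ is arbitrary, (D3) holds.

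Since $K$ centralises $b$, it acts on this dilation space by conjugation. The action is trivial by Proposition~\ref{prop:dilation}.
\end{proof}

\section{The proof part II: Commuting subgroups of simple groups}

\begin{proposition}\label{prop:centraliser}
Let $L\in\mathscr S$, and let $K$ be an infinite, compactly generated, topologically simple tdlc group. Let $\pi:K\to L$ be a nontrivial continuous homomorphism such that $N_L(\pi K)$ is cocompact. Suppose that $K$ is nonlinear, and let $b\in C_L(\pi K)$. Then $\con(b)=1$. If $L$ has a self-normalising compact open subgroup, then $b$ is periodic.
\end{proposition}

\begin{proof}
We first claim that $L$ is the only open subgroup normalised by $\pi K$. Apply Lemma~\ref{lem:reid} to $\pi K$. The normaliser of $R$ contains $E$ and $N_L(\pi K)$, so it is open of finite index, and is therefore $L$. Thus $R=L$ or $R=1$.

Suppose that $R=1$. As $K$ acts trivially on every invariant finite quotient of $E$, it centralises $E$. However, no nontrivial element of a group in $\mathscr S$ has an open centraliser (\cite[Theorem 4.8]{BEW}, \cite[Theorem A]{CRW}). So $R=L$, as claimed.

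Let $V$ be tidy for $b$. By Theorem~\ref{thm:linear}, applied to $b$ and to $b^{-1}$, the group $\pi K$ normalises $V\cap\overline{\con(b)}$ and $V\cap\overline{\con(b^{-1})}$, since both contain $\nub(b)$. So it normalises the closed subgroup $J\le V$ that they generate. By (T1), $V$ normalises $J$ as well. The claim now gives $J\unlhd L$. As $J$ is compact it is trivial, and therefore $\con(b)=\con(b^{-1})=1$.

Now let $U$ be a self-normalising compact open subgroup. By (T3), $b$ normalises an open subgroup $V'\le U$. The elements of $L$ with relatively compact orbit under conjugation by $\langle b\rangle$ form a subgroup containing $V'$ and $\pi K$. By the claim this subgroup is $L$, so each coset of $V'$ has only finitely many $\langle b\rangle$-conjugates. The same then holds for $U$, which is a finite union of such cosets. Hence a positive power of $b$ lies in $N_L(U)=U$.
\end{proof}

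Linear factors are excluded by two known theorems. Caprace and Stulemeijer \cite{CS} proved that a group in $\mathscr S$ with a faithful continuous finite-dimensional representation over a local field is a simple algebraic group over a local field. Kleiner and Leeb \cite[Theorem 1.1.2]{KL} proved a splitting theorem for finite products of thick irreducible Euclidean buildings with cocompact affine Weyl groups, trees included: up to a permutation of the factors, every self-quasi-isometry is at bounded distance from a product of quasi-isometries.

\begin{proposition}\label{prop:notlinear}
Let $L=L_1\times\dots\times L_n$ with each $L_j\in\mathscr S$. Let $K_1\times\dots\times K_m$ be a closed cocompact subgroup, with each $K_i$ infinite and topologically simple. Suppose that, for every $j$, at least two of the $K_i$ project nontrivially to $L_j$. Then some $K_i$ is nonlinear.
\end{proposition}

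\begin{proof}
Suppose not. The $K_i$ are compactly generated, and they are nondiscrete because finitely generated linear groups are residually finite. By \cite{CS}, each is an isotropic simple algebraic group, and so acts properly and cocompactly on a Bruhat--Tits building $\Delta_i$.

Thus $L$ is quasi-isometric to $\Delta=\prod_i\Delta_i$. Left translation gives a homomorphism from $L$ to the group $\QI(\Delta)$ of quasi-isometries modulo bounded distance. Its kernel $D$ consists of the elements with relatively compact conjugacy class. By \cite{KL}, the preimage $L^0$ of $\prod_i\QI(\Delta_i)$ has finite index in $L$, and hence is dense. Let $N_i\unlhd L^0$ be the preimage of $\QI(\Delta_i)$. Then $K_i\le N_i$, and $[N_i,N_{i'}]\le D$ for $i\ne i'$.

Fix $j$, and take distinct $K_i,K_{i'}$ that project nontrivially to $L_j$. The images of $N_i$ and $N_{i'}$ in $L_j$ are nontrivial and have dense normalisers, so they are dense. Hence the image of $D$ is dense. By (T4), $\prb(b)=L_j$ for all $b\in L_j$.

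As $j$ was arbitrary, $\prb(b)=L$ for all $b\in L$. This fails when $b$ is an element of a split torus of $K_1$ that expands a root group.
\end{proof}

\section{The proof part III: Fibres and lobes}

In this section $G\in\cP$ is infinite, $G^*$ is an envelope of $G$, and $\alpha\in\Omega$. Both groups act properly and transitively on any orbital graph of $G^*$, so they have the same number of ends \cite{KM}.

\begin{proposition}\label{prop:fibres}
Let $B=K_1\times\dots\times K_m$ and $B^*=L_1\times\dots\times L_n$ be the monoliths of $G$ and $G^*$. Suppose that $m=1$, or that $G^*$ is discrete, or that $G^*$ is nonperiodic. Then $\{1,\dots,n\}$ has a partition into sets $I_1,\dots,I_m$ of equal size $r$, such that $K_i$ lies in $\prod_{j\in I_i}L_j$ and has the same orbits as this product. If $G$ is nondiscrete or $G^*$ is discrete, then $r=1$.
\end{proposition}

\begin{proof}
The quotient $G^*/B^*$ is profinite, so $B\le B^*$. If $G^*$ is discrete, then $B$ has finite index in $B^*$, so $B=B^*$ and we are done. Assume then that $G^*$ is nondiscrete. By Section~\ref{sec:perm}, each $L_j$ lies in $\mathscr S$ and has a self-normalising compact open subgroup.

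The orbits of a $G$-invariant subproduct of the $L_j$ form a $G$-invariant partition. As $G$ is primitive, it must permute the $L_j$ transitively. So the number of $K_i$ that project nontrivially to $L_j$ is independent of $j$.

Suppose that this number is at least two. Then $m>1$, and so $G^*$ is nonperiodic. The $K_i$ are isomorphic, so they are all nonlinear by Proposition~\ref{prop:notlinear}. Let $b\in K_i$, fix $j$, and choose $i'\ne i$ such that $K_{i'}$ projects nontrivially to $L_j$. The image of $K_{i'}$ is normalised by the cocompact image of $B$, and centralised by the image of $b$. By Proposition~\ref{prop:centraliser}, the image of $b$ in $L_j$ is periodic. This holds for every $j$, so $b$ is periodic. Products of commuting periodic elements are periodic, so $B$ is periodic. By Lemma~\ref{lem:recurrence} so is $G^*$, a contradiction.

Hence exactly one $K_i$ projects nontrivially to each $L_j$. This defines the sets $I_i$, which are permuted transitively by $G$. Write $\Omega=Z^n$ for the decomposition belonging to $G^*$. Since $B$ is transitive on $\Omega$, each $K_i$ is transitive on $Z^{I_i}$. This proves the statement about orbits.

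Finally, suppose that $r\ge2$. We show that $G$ is discrete. The group $K_1$ acts transitively on $Z\times Z^{r-1}$. It is topologically simple, so it acts faithfully on each of the two factors. Let $D$ be the stabiliser in $K_1$ of a point $\gamma\in Z$. Then $D$ is transitive on $Z^{r-1}$, has compact open stabilisers there, and preserves a connected locally finite graph on this set.

All orbits of $D$ on $Z$ are finite, so the open normal subgroups of $D$ have trivial intersection. Fix $\xi\in Z^{r-1}$. As $D_\xi$ is compact, there is an open normal subgroup $N$ of $D$ such that $N_\xi$ fixes all neighbours of $\xi$. By normality this holds at every vertex, and connectedness gives $N_\xi=1$. Thus $K_1$ is discrete, and hence so are $B$ and $G$.
\end{proof}

\begin{proposition}\label{prop:lobes}
If $G$ has type BP, then $G^*$ has type BP and the same lobes.
\end{proposition}

\begin{proof}
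The type is given by the number of ends. Let $T$ and $T^*$ be the structure trees of $G$ and $G^*$. Let $\ell$ be a lobe of $G$, and let $\gamma\in\ell$.

We claim that $G_{\gamma,\ell}$ fixes no point other than $\gamma$. Otherwise it fixes a path in $T$, and so fixes a point $\gamma'\ne\gamma$ in some lobe $\ell'\ni\gamma$. Then $G_{\gamma,\ell}\le G_{\gamma,\ell'}$, with equality because the two groups have the same finite index in $G_\gamma$. So $G_{\gamma,\ell'}$ fixes $\gamma'$. This is impossible, as the group induced on $\ell'$ is primitive and nonregular.

The group $G_\ell$ is compactly generated with at most one end, so it fixes a vertex $x$ of $T^*$. By the claim, for each $\gamma\in\ell$ the path from $\gamma$ to $x$ contains no other point. Hence $x$ is a lobe $\ell^*$ of $G^*$, and $\ell\subseteq\ell^*$.

Now $G$ has finitely many orbits on the edges of $T^*$, so $G_{\ell^*}$ is cocompact in $G^*_{\ell^*}$. It is therefore compactly generated with at most one end, and fixes a vertex of $T$. The only vertex of $T$ fixed by its subgroup $G_\ell$ is $\ell$. Thus $G_{\ell^*}=G_\ell$, and $\ell$ is the only lobe of $G$ inside $\ell^*$.

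Any two points are joined by a chain of lobes of $G$, and such a chain gives a walk in the tree $T^*$. So every point of a lobe of $G^*$ lies in a lobe of $G$ contained in it. The two sets of lobes therefore coincide.
\end{proof}

\begin{proposition}\label{prop:sd}
Suppose that $G$ has type BP, or has type PA and a nonregular monolith. Then $\sd(G)=\deg F\cdot\sd(H)$.
\end{proposition}

\begin{proof}
If $\gamma\ne\alpha$ shares a fibrelobe with $\alpha$, then $|G_\alpha\gamma|=\deg F\cdot|H_\alpha\gamma|$, because $G$ is fibrelobe-full. So it suffices to find, for each $\omega\ne\alpha$, such a point $\gamma$ with $|G_\alpha\gamma|\le|G_\alpha\omega|$. In type BP, take the first point after $\alpha$ on the path to $\omega$ in the structure tree.

In type PA, suppose that $\omega$ differs from $\alpha$ in $s$ coordinates. Let $\gamma\ne\alpha$ be a projection of $\omega$ to a fibre through $\alpha$. Count the pairs $(\omega',\gamma')\in G_\alpha\omega\times G_\alpha\gamma$ in which $\gamma'$ is such a projection of $\omega'$. Each $\omega'$ occurs at most $s$ times. Each $\gamma'$ occurs at least $2^{s-1}$ times, since by Section~\ref{sec:perm} the group $B_\alpha$ moves the other $s-1$ coordinates independently. As $2^{s-1}\ge s$, the inequality follows.
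\end{proof}

\section{The proof part IV: Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be nondiscrete of type OAS. Proposition~\ref{prop:fibres} gives $n=m=1$. As $G^*$ has one end, it has type OAS. If a subdegree-finite wreath product or box product contained $G$, its closure would be an envelope whose monolith is not topologically simple, or which has more than one end. So there is no such product.

Let $G$ be nonperiodic of type PA. Then $G^*$ is nonperiodic, and Proposition~\ref{prop:fibres} gives $n=rm>1$. So $G^*$ has type PA. If $G$ is nondiscrete then $r=1$, and the fibres agree.

Type BP is covered by Proposition~\ref{prop:lobes}. Whenever the fibrelobes agree, the groups that $G^*$ induces on a fibrelobe, and on the fibrelobes through a point, contain those induced by $G$. Hence $H\le H^*$ and $F\le F^*$. The last assertion is Proposition~\ref{prop:sd}.
\end{proof}

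Corollary~\ref{cor:graph} is the case $G^*=\aut\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
By Proposition~\ref{prop:sd}, we have $\sd(G_{i-1})\ge2\sd(G_i)$ unless $G_{i-1}$ is discrete of type PA. In that case $G_i$ is discrete of type OAS, so $i=t$. All nontrivial subdegrees are at least two, and therefore $\sd(G)\ge2^t$.

A group of type BP is nondiscrete. It is also nonperiodic, since it contains a hyperbolic automorphism of its structure tree. If $G_i$ is nondiscrete and nonperiodic, then so is its monolith, by Lemma~\ref{lem:recurrence}; and if $\boxdot_i=\Wr$, then so is $G_{i-1}$. Under our hypothesis, therefore, $G_0,\dots,G_{t-1}$ are all nondiscrete and nonperiodic. Apply Theorem~\ref{thm:main} to each in turn, and use the fact that both products preserve inclusions of their factors (see \cite{SmithProduct} for the box product).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tdlc}]
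Suppose that $B=K_1\times\dots\times K_m$ is such a subgroup. The $K_i$ are compactly generated, and by Proposition~\ref{prop:notlinear} we may assume that $K_1$ is nonlinear. By Proposition~\ref{prop:centraliser}, all elements of $K_2\times\dots\times K_m$ have trivial contraction group in $L$.

An isotropic simple algebraic group has nontrivial contraction groups. So, by \cite{CS} and the residual finiteness of finitely generated linear groups, $K_2$ is nonlinear too. Hence the elements of $K_1$ also have trivial contraction group in $L$.

By (T3), each element of $B$ is a product of two commuting elements, each generating a group that acts equicontinuously on $L$ by conjugation. The product has the same property, so its contraction group is trivial. Both $B$ and $L$ are topologically perfect, hence unimodular. Lemma~\ref{lem:recurrence} now shows that all contraction groups in $L$ are trivial, contrary to hypothesis.
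\end{proof}

\section{Examples}

\subsection{Envelopes need not normalise the monolith}
Let $H=\mathrm{PSL}_2(\Q_p)$ act on one part of the bipartition of its Bruhat--Tits tree. This action is primitive of type BP, and $H^*=S_{p+1}\boxtimes S_{p+1}$ is an envelope of it. So $H^*\Wr S_m$ is an envelope of $H\Wr S_m$. Since $H^*$ is simple, this envelope does not normalise $H^m$. Theorem~\ref{thm:main} therefore cannot be strengthened from fibres to monoliths.

Incidentally, only the identity of $H$ fixes a half-tree pointwise. So $H$ is a counterexample to the conjecture on property H in \cite[Section 5]{Smith}.

\subsection{Linear factors need a separate argument}
Let $K=\mathrm{SL}_3(\Q_2)$, which is simple, and embed $K\times K$ block-diagonally in $L=\mathrm{PSL}_6(\Q_2)$. Let $b$ be the element $\mathrm{diag}(2,1,1/2)$ of the second factor. The first factor centralises $b$ and normalises no proper open subgroup of $L$. Nevertheless $\con(b)\ne1$, we have $\nub(b)=1$, and the first factor acts nontrivially on $\con(b)$. Thus nonlinearity cannot be omitted from Theorem~\ref{thm:linear}, and cocompactness cannot be omitted from Theorem~\ref{thm:tdlc}.

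\end{document}
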